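\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\D{\mathbb{D}}
\def\K{\mathbb{K}}
\def\one{\mathbf{1}}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf A short proof of the Williams decomposition for superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ren, Song and Zhang showed that a superprocess with a general spatially dependent branching mechanism, conditioned to die out at a given time, can be built by immigration along a spine. We give a shorter proof of this Williams decomposition under the same assumptions. Instead of differentiating the log-Laplace equation, we subtract two of its solutions, which correspond to two nearby deadlines for extinction. The resulting exact identity yields both the spine martingale and the decomposition.
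\end{abstract}

\section{Introduction}

Consider a superprocess $X$ whose branching mechanism varies in space, and write $H$ for its extinction time. A Williams decomposition describes $X$ given $H=h$. One line of descent, the spine, lasts until time $h$, and the mass is carried by subpopulations that die earlier. The name refers to the path decompositions of Williams \cite{W}. Abraham and Delmas \cite{AD} obtained such a description for L\'evy trees, where the branching does not depend on position. Delmas and H\'enard \cite{DH} treated spatially dependent quadratic mechanisms with regular coefficients, by reducing them to the Brownian snake. Ren, Song and Zhang \cite{RSZ} then proved the result for general mechanisms and general spatial motions.

The proof in \cite{RSZ} is the only one we know in this generality. It expresses the conditioning as a martingale change of measure. It then computes weighted moments of $X$ by differentiating a multi-time log-Laplace equation in an auxiliary parameter, and matches them with the Laplace functionals of three kinds of immigration. The closest later work is that of Ren, Song and Sun \cite{RSS}, who prove a spine decomposition for general size-biased superprocesses.

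The purpose of this paper is to give a more direct proof of the main result of \cite{RSZ}, which is Theorem 3.5 in the arXiv version and Theorem \ref{main} below. The event $\{h<H\le h+\epsilon\}$ is the difference of the events $\{H\le h+\epsilon\}$ and $\{H\le h\}$. On each of these, the Laplace functional of $X$ is given by the log-Laplace equation, with the same test functions. When the two solutions are subtracted, the test functions cancel and a linear equation remains. This gives the identity \eqref{exact}, valid for every $\epsilon>0$, and the theorem is read off as $\epsilon\downarrow0$. We need no multi-time equation, no differentiability of solutions in a parameter, no weighted moment formula and no size-biased decomposition. The only facts about superprocesses that we import are the defining equation and the existence of the excursion law.

Several ingredients are borrowed. The comparison of Laplace functionals and the short argument for Lemma \ref{cond} are as in \cite{RSZ}. Subtracting two solutions is a familiar step in uniqueness and comparison proofs, and the Feynman--Kac argument in Lemma \ref{diff} is classical; see \cite{Dy,Li}. Divided differences of the branching mechanism occur in the spinal decompositions of Duquesne and Le Gall \cite{DL}. The two immigration rates are combined into one kernel as in \cite{RSS}. Our contribution is to apply the subtraction to the extinction deadline, so that one computation replaces the separate ones in \cite{RSZ}.

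\section{Preliminary}

\subsection{Superprocesses and assumptions}

The setting is that of \cite{RSZ}. The spatial motion $\xi=\{\xi_t,\mathcal F_t,\Pi_x\}$ is a Hunt process on a locally compact separable metric space $E$, with a cemetery $\partial$ at which all functions of position vanish. We write $\mathcal B_b^+(E)$ for the bounded nonnegative Borel functions and $\mathcal M_F(E)$ for the finite measures. Put $\langle f,\mu\rangle=\int f\,d\mu$, $\|\mu\|=\langle1,\mu\rangle$ and $\Pi_\mu=\int\Pi_x\,\mu(dx)$. A measure and the integral against it are denoted by the same symbol.

The branching mechanism is
$$
\Psi(x,z)=-\alpha(x)z+b(x)z^2+\int_{(0,\infty)}(e^{-yz}-1+yz)\,n(x,dy),\qquad z\ge0.
$$
Here $\alpha$ and $b\ge0$ are Borel, $n$ is a kernel, and $|\alpha(x)|+b(x)+\int(y\wedge y^2)\,n(x,dy)\le K$ for a constant $K$. The derivative in $z$,
\begin{equation}\label{psi}
\Psi'(x,z)=-\alpha(x)+2b(x)z+\int_{(0,\infty)}y(1-e^{-yz})\,n(x,dy),
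\end{equation}
is continuous in $z$, is at least $-K$, and is bounded on $E\times[0,c]$ for every $c$.

The superprocess $X=\{X_t,\mathcal G_t,\P_\mu\}$ is the $\mathcal M_F(E)$-valued Hunt process with
\begin{equation}\label{lap}
\P_\mu e^{-\langle f,X_t\rangle}=e^{-\langle V_tf,\mu\rangle},\qquad f\in\mathcal B_b^+(E),
\end{equation}
where $V_tf(x)$ is the unique nonnegative solution, bounded on bounded time intervals, of
\begin{equation}\label{eq}
V_tf(x)=\Pi_x\Big[f(\xi_t)-\int_0^t\Psi\big(\xi_s,V_{t-s}f(\xi_s)\big)\,ds\Big].
\end{equation}
See \cite[Chapters 2 and 5]{Li} for its construction.

Let $H=\inf\{t>0:X_t=0\}$. The zero measure is a trap and the paths are right continuous, so $\{H\le r\}=\{X_r=0\}$ for $r>0$. Set $v_r(x)=-\log\P_{\delta_x}(H\le r)$. We assume the following throughout.
\begin{itemize}
\item[\bf(H1)] Each $v_r$, $r>0$, is bounded, and $v_r(x)\to0$ as $r\to\infty$.
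\item[\bf(H2)] The derivative $w_r(x)=-\partial_rv_r(x)$ exists for all $r>0$ and $x\in E$, and is bounded on $[a,c]\times E$ whenever $0<a<c<\infty$.
\end{itemize}
By the mean value theorem, for each $r>0$,
\begin{equation}\label{quot}
\epsilon^{-1}(v_r-v_{r+\epsilon})\longrightarrow w_r\ge 0\quad\text{pointwise and boundedly as }\epsilon\downarrow0.
\end{equation}

\subsection{Excursion law}

Let $\D$ be the space of c\`adl\`ag paths $\omega:(0,\infty)\to\mathcal M_F(E)$ that are absorbed at zero, and define $H(\omega)$ as above. We also regard $\P_\mu$ as a law on $\D$. Since $v_r$ is finite, there are $\sigma$-finite measures $\N_x$ on $\D$, the excursion laws, with the following properties \cite[Section 8.4]{Li}. They do not charge the zero path. At positive times they are Markov with the transition probabilities of $X$. Finally,
\begin{equation}\label{exc}
\N_x\big(1-e^{-\langle f,\omega_r\rangle}\big)=V_rf(x),\qquad r>0,\ f\in\mathcal B_b^+(E).
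\end{equation}
Letting a constant $f$ increase to infinity in \eqref{lap} and \eqref{exc} gives
\begin{equation}\label{H}
\P_\mu(H\le r)=e^{-\langle v_r,\mu\rangle},\qquad \N_x(H>r)=v_r(x).
\end{equation}
Both expressions are continuous in $r>0$. Thus $H$ has no atom in $(0,\infty)$ under either measure, and we may interchange $\{H<r\}$ and $\{H\le r\}$.

\section{Main results}

Fix $h>0$ and $\mu\in\mathcal M_F(E)$ with $\langle w_h,\mu\rangle>0$. This says that the density of $H$ is positive at $h$. It is implicit in \cite{RSZ}, where the definitions divide by this number. The first two lemmas define the objects in the theorem. All proofs are in Section \ref{proofs}.

\begin{lemma}\label{cond}
For $t<h$ and bounded $\mathcal G_t$-measurable $G$, the limit
$$
\P_\mu(G\mid H=h):=\lim_{\epsilon\downarrow0}\P_\mu(G\mid h\le H<h+\epsilon)
$$
exists, and it defines a probability measure on $\mathcal G_t$.
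\end{lemma}

\begin{lemma}\label{mart}
Under $\Pi_x$, the process
$$
W^h_t:=w_{h-t}(\xi_t)\exp\Big\{-\int_0^t\Psi'\big(\xi_s,v_{h-s}(\xi_s)\big)\,ds\Big\},\qquad 0\le t<h,
$$
is a nonnegative martingale with mean $w_h(x)$.
\end{lemma}

The \emph{spine} is the c\`adl\`ag path $(\xi_t)_{0\le t<h}$ whose law $\Pi^h_\nu$ is given by the consistent family
\begin{equation}\label{spine}
d\Pi^h_\nu=\frac{W^h_t}{\langle w_h,\mu\rangle}\,d\Pi_\mu\quad\text{on }\mathcal F_t,\qquad t<h.
\end{equation}
Equivalently, it starts from $\nu(dx)=w_h(x)\mu(dx)/\langle w_h,\mu\rangle$ and moves as $\xi$ transformed by the martingale $W^h_t/w_h(\xi_0)$. Given the spine, take the following three independent objects.
\begin{description}
\item[Continuous immigration.] A Poisson random measure $\mathcal N^1$ on $[0,h)\times\D$ with intensity
$$\one_{\{H(\omega)<h-s\}}\,2b(\xi_s)\,\N_{\xi_s}(d\omega)\,ds.$$
\item[Jump immigration.] A Poisson random measure $\mathcal N^2$ on $[0,h)\times\D$ with intensity
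$$\one_{\{H(\omega)<h-s\}}\int_{(0,\infty)}y\,n(\xi_s,dy)\,\P_{y\delta_{\xi_s}}(d\omega)\,ds.$$
\item[Immigration at time 0.] A process $X^0$ with law $\P_\mu(\,\cdot\mid H<h)$.
\end{description}
Let $\mathbf P^{(h)}_\mu$ be the underlying probability. Put $\mathcal N=\mathcal N^1+\mathcal N^2$ and
\begin{equation}\label{Lambda}
\Lambda^h_t=X^0_t+\int_{[0,t)\times\D}\omega_{t-s}\,\mathcal N(ds,d\omega),\qquad 0\le t<h.
\end{equation}

\begin{thrm}[Ren, Song and Zhang \cite{RSZ}]\label{main}
The law of $\{\Lambda^h_t,\,t<h\}$ under $\mathbf P^{(h)}_\mu$ equals that of $\{X_t,\,t<h\}$ under $\P_\mu(\,\cdot\mid H=h)$.
\end{thrm}

\section{Proofs of Main Results}\label{proofs}

We begin with the difference of two solutions of \eqref{eq}. For $f,g\in\mathcal B_b^+(E)$, define the divided difference
$$
\Psi[f,g](x)=\int_0^1\Psi'\big(x,\theta f(x)+(1-\theta)g(x)\big)\,d\theta,
$$
so that $\Psi(x,f(x))-\Psi(x,g(x))=\Psi[f,g](x)\,(f-g)(x)$.

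\begin{lemma}\label{diff}
For $f,g\in\mathcal B_b^+(E)$ and $t\ge0$,
$$
V_tf(x)-V_tg(x)=\Pi_x\Big[(f-g)(\xi_t)\exp\Big\{-\int_0^t\Psi[V_{t-s}f,V_{t-s}g](\xi_s)\,ds\Big\}\Big].
$$
\end{lemma}
\textbf{Proof:} On $[0,t]$, consider the bounded processes
$$
D_s=(V_{t-s}f-V_{t-s}g)(\xi_s),\qquad q_s=\Psi[V_{t-s}f,V_{t-s}g](\xi_s),\qquad R_s=e^{-\int_0^sq_u\,du}.
$$
By \eqref{eq} and the Markov property, $D_s=\Pi_x\big[D_t-\int_s^tq_uD_u\,du\,\big|\,\mathcal F_s\big]$. Multiply by $R_sq_s$, take expectations and integrate over $s$. Since $\int_0^uR_sq_s\,ds=1-R_u$, Fubini's theorem gives
$$
\Pi_x\int_0^tR_sq_sD_s\,ds=\Pi_x\Big[(1-R_t)D_t-\int_0^t(1-R_u)q_uD_u\,du\Big].
$$
The integrals of $RqD$ cancel, leaving $\Pi_x[R_tD_t]=\Pi_x\big[D_t-\int_0^tq_uD_u\,du\big]=V_tf(x)-V_tg(x)$.
\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Lemma \ref{cond}:} Lemma \ref{diff} with $g=0$ gives $V_t\lambda\le\lambda e^{Kt}$ for constants $\lambda>0$. Letting $\lambda\downarrow0$ in \eqref{lap}, we get $\P_\mu\|X_t\|\le e^{Kt}\|\mu\|$. By the Markov property and \eqref{H},
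\begin{align*}
\epsilon^{-1}\P_\mu(G;\,h\le H<h+\epsilon)
&=\P_\mu\Big[G\,\epsilon^{-1}\big(e^{-\langle v_{h+\epsilon-t},X_t\rangle}-e^{-\langle v_{h-t},X_t\rangle}\big)\Big]\\
&\longrightarrow\P_\mu\big[G\,\langle w_{h-t},X_t\rangle e^{-\langle v_{h-t},X_t\rangle}\big],
\end{align*}
because by \eqref{quot} the integrand converges and is dominated by a multiple of $\|X_t\|$. The case $t=0$, $G=1$ reads
\begin{equation}\label{dens}
\epsilon^{-1}\P_\mu(h\le H<h+\epsilon)\longrightarrow\langle w_h,\mu\rangle e^{-\langle v_h,\mu\rangle}.
\end{equation}
The ratio of the two limits is a measure as a function of $G$, and it equals one at $G=1$.
\hfill$\Box$

\bigskip
Now fix $0=t_0<t_1<\dots<t_m=t<h$ and $f_1,\dots,f_m\in\mathcal B_b^+(E)$. For $0\le s\le t$ and $\epsilon\ge0$, put
$$
F_s(\omega)=\sum_{j:\,t_j>s}\langle f_j,\omega_{t_j-s}\rangle,\qquad
U^\epsilon_s(x)=-\log\P_{\delta_x}\big(e^{-F_s};\,H\le h+\epsilon-s\big),
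$$
and write $U_s=U^0_s$. Thus $F_s$ is the contribution to $F_0$ of a subpopulation born at time $s$. Clearly $U^\epsilon_s\uparrow U_s$ as $\epsilon\downarrow0$. If all $f_j$ vanish, then $U_s=v_{h-s}$.

\begin{lemma}\label{key}
For $0\le s<t$, $x\in E$ and every $\eta\in\mathcal M_F(E)$,
\begin{equation}\label{two}
\P_\eta\big(e^{-F_s};\,H\le h+\epsilon-s\big)=e^{-\langle U^\epsilon_s,\eta\rangle},\qquad
\N_x\big(1-e^{-F_s}\one_{\{H\le h+\epsilon-s\}}\big)=U^\epsilon_s(x).
\end{equation}
Moreover,
\begin{equation}\label{limit}
\lim_{\epsilon\downarrow0}\epsilon^{-1}\P_\eta\big(e^{-F_0};\,h\le H<h+\epsilon\big)
=e^{-\langle U_0,\eta\rangle}\,\Pi_\eta\Big[w_{h-t}(\xi_t)\,e^{-\int_0^t\Psi'(\xi_s,U_s(\xi_s))\,ds}\Big].
\end{equation}
\end{lemma}
\textbf{Proof:} At $s=t$ the function $U^\epsilon_t=v_{h+\epsilon-t}$ is bounded, and the first formula in \eqref{two} is \eqref{H}. Suppose the same is true at $t_j$, and let $t_{j-1}\le s<t_j$. Under both $\P_\eta$ and $\N_x$, the Markov property at time $t_j-s$ lets us replace $e^{-F_s}\one_{\{H\le h+\epsilon-s\}}$ by $\exp\{-\langle f_j+U^\epsilon_{t_j},\omega_{t_j-s}\rangle\}$. Backward induction using \eqref{lap} and \eqref{exc} therefore proves \eqref{two}, together with
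$$
U^\epsilon_s=V_{t_j-s}\big(f_j+U^\epsilon_{t_j}\big),\qquad t_{j-1}\le s<t_j.
$$
In particular $U$ is bounded on $[0,t]\times E$, and $0\le U^\epsilon\le U$.

Apply Lemma \ref{diff} to $f_j+U_{t_j}$ and $f_j+U^\epsilon_{t_j}$, for the time $\tau=t_j-t_{j-1}$. The function $f_j$ cancels in the difference, so
$$
(U_{t_{j-1}}-U^\epsilon_{t_{j-1}})(x)=\Pi_x\Big[(U_{t_j}-U^\epsilon_{t_j})(\xi_\tau)\exp\Big\{-\int_0^\tau\Psi[U_{t_{j-1}+s},U^\epsilon_{t_{j-1}+s}](\xi_s)\,ds\Big\}\Big].
$$
The Markov property of $\xi$ joins these $m$ formulas into
\begin{equation}\label{exact}
U_0(x)-U^\epsilon_0(x)=\Pi_x\Big[(v_{h-t}-v_{h+\epsilon-t})(\xi_t)\exp\Big\{-\int_0^t\Psi[U_s,U^\epsilon_s](\xi_s)\,ds\Big\}\Big].
\end{equation}
As $\epsilon\downarrow0$, we have $\Psi[U_s,U^\epsilon_s](x)\to\Psi'(x,U_s(x))$ boundedly on $[0,t]\times E$. By \eqref{quot} and bounded convergence, $\epsilon^{-1}\langle U_0-U^\epsilon_0,\eta\rangle$ tends to the $\Pi_\eta$-integral in \eqref{limit}. This proves \eqref{limit}, because \eqref{two} gives
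$$
\P_\eta\big(e^{-F_0};\,h\le H<h+\epsilon\big)=e^{-\langle U_0,\eta\rangle}\big(e^{\langle U_0-U^\epsilon_0,\eta\rangle}-1\big).
$$
\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Lemma \ref{mart}:} If all $f_j$ vanish, \eqref{exact} divided by $\epsilon$ has the limit $w_h(x)=\Pi_xW^h_t$. This holds for all $x$ and all $0\le t<h$, with $h$ arbitrary. Hence, for $s<t$,
$$
\Pi_x(W^h_t\mid\mathcal F_s)=e^{-\int_0^s\Psi'(\xi_u,v_{h-u}(\xi_u))\,du}\;\Pi_{\xi_s}W^{h-s}_{t-s}=W^h_s.
$$
\hfill$\Box$

\subsection{Williams decomposition}

\textbf{Proof of Theorem \ref{main}:} Divide \eqref{limit}, with $\eta=\mu$, by \eqref{dens}. In view of \eqref{spine}, the result is
\begin{equation}\label{answer}
\P_\mu(e^{-F_0}\mid H=h)=e^{-\langle U_0-v_h,\mu\rangle}\;
\Pi^h_\nu\exp\Big\{-\int_0^t\big[\Psi'(\xi_s,U_s(\xi_s))-\Psi'(\xi_s,v_{h-s}(\xi_s))\big]\,ds\Big\}.
\end{equation}
By \eqref{two} and \eqref{H}, the first factor is $\P_\mu(e^{-F_0}\mid H<h)$, the Laplace functional of $X^0$.

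To identify the second factor, let
$$
\K_x=2b(x)\N_x+\int_{(0,\infty)}y\,\P_{y\delta_x}\,n(x,dy).
$$
Given the spine, $\mathcal N$ is Poisson with intensity $\one_{\{H(\omega)<h-s\}}\K_{\xi_s}(d\omega)\,ds$. For $s<t$, \eqref{two} and \eqref{psi} give
$$
\K_x\big(1-e^{-F_s}\one_{\{H<h-s\}}\big)=\alpha(x)+\Psi'(x,U_s(x)).
$$
Subtracting the case in which all $f_j$ vanish, we obtain
$$
\K_x\big(1-e^{-F_s};\,H<h-s\big)=\Psi'(x,U_s(x))-\Psi'(x,v_{h-s}(x)).
$$
By the exponential formula for Poisson random measures, the second factor in \eqref{answer} is therefore the expectation of $\exp\{-\int_{[0,t)\times\D}F_s(\omega)\,\mathcal N(ds,d\omega)\}$.

By \eqref{Lambda}, $F_0(\Lambda^h)$ is the sum of this Poisson integral and the independent variable $F_0(X^0)$. Hence
$$
\P_\mu(e^{-F_0}\mid H=h)=\mathbf P^{(h)}_\mu e^{-F_0(\Lambda^h)}.
$$
Taking $m=1$ and a constant $f_1\downarrow0$ shows that $\Lambda^h_t$ is almost surely a finite measure. Both processes start at $\mu$, and the times $t_j$ and functions $f_j$ are arbitrary. So the two processes have the same finite-dimensional distributions, and hence the same law.
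\hfill$\Box$

\begin{remark}
By \eqref{two}, the left side of \eqref{exact} is $\N_x(e^{-F_0};\,h<H\le h+\epsilon)$. Thus \eqref{exact} gives the Laplace functional of an excursion that dies in a prescribed time window, and its proof does not use {\bf(H2)}. The condition $v_r\to0$ in {\bf(H1)} is not used anywhere.
\end{remark}

\begin{thebibliography}{9}
\bibitem{AD} R. Abraham and J.-F. Delmas: Williams' decomposition of the L\'evy continuum random tree and simultaneous extinction probability for populations with neutral mutations. \emph{Stochastic Process. Appl.} \textbf{119} (2009), 1124--1143.

\bibitem{DH} J.-F. Delmas and O. H\'enard: A Williams decomposition for spatially dependent superprocesses. \emph{Electron. J. Probab.} \textbf{18} (2013), no. 37, 1--43.

\bibitem{DL} T. Duquesne and J.-F. Le Gall: \emph{Random Trees, L\'evy Processes and Spatial Branching Processes}. Ast\'erisque \textbf{281}, 2002.

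\bibitem{Dy} E. B. Dynkin: Superprocesses and partial differential equations. \emph{Ann. Probab.} \textbf{21} (1993), 1185--1262.

\bibitem{Li} Z. Li: \emph{Measure-Valued Branching Markov Processes}. Springer, Heidelberg, 2011.

\bibitem{RSS} Y.-X. Ren, R. Song and Z. Sun: Spine decompositions and limit theorems for a class of critical superprocesses. \emph{Acta Appl. Math.} \textbf{165} (2020), 91--131. arXiv:1711.09188.

\bibitem{RSZ} Y.-X. Ren, R. Song and R. Zhang: Williams decomposition for superprocesses. \emph{Electron. J. Probab.} \textbf{23} (2018), 1--33. arXiv:1609.03265.

\bibitem{W} D. Williams: Path decomposition and continuity of local time for one-dimensional diffusions, I. \emph{Proc. London Math. Soc.} (3) \textbf{28} (1974), 738--768.
\end{thebibliography}

\end{document}
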